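# A short proof of the Mazorchuk–Srivastava theorems on Kostant's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Srivastava solved Kostant's problem for the parabolic Verma modules in the principal block of $\mathfrak{sl}_n$ when the parabolic subalgebra is minimal or maximal. We reprove both theorems in full from textbook facts. The negative answers come from translation to singular blocks containing few parabolic Verma modules. The positive answers come from one dimension count for pairs of matrices.

## 1. Introduction

We work over $\mathbb C$ with $\mathfrak g=\mathfrak{gl}_n$. This is equivalent to working with $\mathfrak{sl}_n$, since the centre acts by scalars. Put $U=U(\mathfrak g)$, $G=GL_n$, $V=\mathbb C^n$, $W=S_n$, $s_i=(i,i+1)$ and $\rho=(n,\dots,1)$.

For a module $M$, let $\mathcal L(M,M)$ be the algebra of linear endomorphisms of $M$ that are finite under the adjoint action of $\mathfrak g$. The module is *Kostant positive* if $U\to\mathcal L(M,M)$ is onto.

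For $\lambda\in\mathbb Z^n$, let $\Delta(\lambda)$ and $L(\lambda)$ be the Verma and simple modules of highest weight $\lambda-\rho$. The diagonal blocks of a standard parabolic subalgebra $\mathfrak p$ cut $\lambda$ into *rows*. Call $\lambda$ *admissible* if each row is strictly decreasing. In that case the simple $\mathfrak p$-module $F$ of highest weight $\lambda-\rho$ is finite-dimensional, and we have the parabolic Verma module
$$M(\lambda)=U\otimes_{U(\mathfrak p)}F .$$
Let $\theta_x$, for $x\in W$, be the indecomposable projective endofunctors of the principal block $\mathcal O_0$.

In both theorems, $\lambda=w\rho$ is admissible and $M=M(\lambda)$. This is the module $\Delta_w^{\mathfrak p}$ of [MS].

**Theorem A** ([MS, Theorem 3]). *Let $\mathfrak p$ be the minimal parabolic whose only row of length greater than one is $(\lambda_k,\lambda_{k+1})$. The following are equivalent.*

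- (a) *$M$ is Kostant positive.*
- (b) *The nonzero modules $\theta_xM$, $x\in W$, are pairwise non-isomorphic.*
- (c) *Their classes in the graded Grothendieck group are pairwise distinct, even up to shift.*
- (d) *Their classes in the ungraded Grothendieck group are pairwise distinct.*
- (e) *$\lambda_k=\lambda_{k+1}+1$.*
- (f) *$\operatorname{Ann}_UM$ is primitive.*

**Theorem B** ([MS, Theorem 5]). *Let $\mathfrak p$ be maximal, with rows of lengths $k$ and $n-k$. Then $M$ is Kostant positive if and only if every row of maximal length consists of consecutive integers.*

These are the conditions of [MS] in different notation. Condition (e) says that $w^{-1}(k+1)=w^{-1}(k)+1$, that is, $w\in\hat G_k\circ\mathcal X^+_{n,k}$. For $k\ne n/2$, the condition in Theorem B says that $w\in\mathcal Y_{n,k}$. For $k\in\{1,n-1,n/2\}$, it says that $w\in\{e,w_0^{\mathfrak p}w_0\}$.

### Previous work

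Positivity was known for Verma modules [Jo], for quotients of $\Delta(\rho)$ [Ja, 6.9], and for $w=w_0^{\mathfrak p}w_0$ [GJ]. The only proofs of Theorems A and B that I know are those in [MS].

The proof of Theorem A there uses derived twisting functors, birepresentations, Kazhdan–Lusztig cells and a five-case analysis of Bruhat intervals. Its crucial input, as the survey [Ma] explains, is the description of socles of cokernels of Verma inclusions in [KMM1].

The proof of Theorem B uses the Brundan–Stroppel description of parabolic category $\mathcal O$ [BS] and the solution of Kostant's problem for all fully commutative permutations [MMM]. A criterion from [KMM2] used in [MMM] was recently repaired, in the case needed, in [KM].

### What is new

The contribution is the proof. It needs none of the inputs in the last two paragraphs, and it never determines the composition factors or the socle of $M$.

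Several ideas are borrowed.

- Comparing two projective functors on $M$ is Kåhrström's idea, also used in [MS]. The first step of Lemma 1 is the easy half of a known criterion [KMM2, CM].
- The deletion functors of §3.2 are the cap functors of [BFK, BS].
- Lemma 3 is a small instance of the method of Kraft and Procesi [KP].
- Lifting differential operators through their symbols follows [BB, Ho, LS, Sch]. The implication (e)⇒(a) could also be obtained by combining the method of [BB] with the normality theorem of [KP].

Everything we need from these sources is proved below.

## 2. Standard facts

The integral blocks of $\mathcal O$ correspond to the multisets of entries of weights. The simple objects of the parabolic subcategory $\mathcal O^{\mathfrak p}$ in these blocks are the $L(\lambda)$ with $\lambda$ admissible. The classes $[M(\lambda)]$ form a basis of the corresponding Grothendieck group.

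By a *tensor functor* we mean a composite of block projections and functors $E\otimes-$, where $E$ is a finite-dimensional rational $G$-module. A tensor functor is a direct summand of some $E\otimes-$. It is exact, preserves $\mathcal O^{\mathfrak p}$, and commutes with the duality $N\mapsto N^\vee$ that fixes the simple modules.

**(F1) Pieri rule.** The module $\Lambda^rV^*\otimes M(\lambda)$ has a filtration with one factor $M(\lambda-\varepsilon)$ for each $\varepsilon\in\{0,1\}^n$ that has $r$ ones and makes $\lambda-\varepsilon$ admissible. This is the tensor identity combined with the Pieri rule for the Levi factor.

**(F2) Translation to walls** [Hu, 7.6, 7.9, 9.4]. Let $\pi:\mathbb Z\to\mathbb Z$ be weakly increasing, and apply it to weights entrywise. The translation functor $T$ from the block of $\lambda$ to the block of $\pi\lambda$ is a tensor functor with the following properties.

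- $TM(\lambda)\cong M(\pi\lambda)$ if $\pi\lambda$ is admissible.
- $TL(\lambda)=0$ if there are $i<j$ with $\lambda_i>\lambda_j$ and $\pi\lambda_i=\pi\lambda_j$. Otherwise $TL(\lambda)\cong L(\pi\lambda)$.

In particular, each simple module in the target comes from exactly one simple module in the source.

**(F3) Projective functors** [BG, §3], [Hu, Ch. 10]. A projective functor defined on $\mathcal O_0$ is a finite sum of indecomposable ones. It is indecomposable exactly when its value on $\Delta(\rho)$, which is projective, has simple top. The module $P_x=\theta_x\Delta(\rho)$ is the projective cover of $L(x\rho)$.

Identify the Grothendieck group of $\mathcal O_0$ with $\mathbb ZW$ by $[\Delta(w\rho)]=w$. Then $\theta_x$ acts as right multiplication by $[P_x]=x+(\text{shorter elements})$.

**(F4)** Quotients of $\Delta(\rho)$ are Kostant positive [Ja, 6.9].

**(F5) First fundamental theorem** [GW, §5.2]. Let $GL_r$ act on pairs $(X,Y)\in\mathrm{Mat}_{n\times r}\times\mathrm{Mat}_{r\times n}$ by $(Xh^{-1},hY)$. Every invariant polynomial is a polynomial in the entries of $XY$.

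**(F6) Serre–Hartogs** [Ha, II.8.23, II.6.3A]. A complete intersection in affine space that is smooth outside a closed subset of codimension at least two is normal. Regular functions therefore extend across that subset.

Gradings enter only through condition (c). We use only that a graded lift of an indecomposable module is unique up to isomorphism and shift [BGS, 2.5.3].

## 3. The negative cases

**Lemma 1.** *Let $M$ be Kostant positive and let $\phi,\phi'$ be tensor functors.*

1. *If $\phi M\cong\phi'M$, then $\phi L\cong\phi'L$ for every composition factor $L$ of $M$.*
2. *If some tensor functor $\delta$ turns a map $\gamma:\phi M\to\phi'M$ into a nonzero isomorphism, then $\operatorname{Hom}(\phi'M,\phi M)\ne0$.*

*Proof.* We have
$$\operatorname{Hom}_{\mathfrak g}(E\otimes M,E'\otimes M)=\big(\operatorname{Hom}_{\mathbb C}(E,E')\otimes\mathcal L(M,M)\big)^{\mathfrak g}.$$
By positivity and complete reducibility, each element lifts to $(\operatorname{Hom}_{\mathbb C}(E,E')\otimes U)^{\mathfrak g}$. Passing to summands, every map $\phi M\to\phi'M$ is the value $\eta_M$ of a natural transformation $\eta:\phi\to\phi'$.

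If $\eta_M$ is invertible, its inverse is also the value of a natural transformation. By exactness, the two transformations remain inverse on every subquotient of $M$. This proves (1).

For (2), write $\gamma=\eta_M$ and choose a composition factor $L$ with $\delta\phi L\neq0$. By the previous paragraph $\delta(\eta_L)$ is invertible, so $\eta_L\ne0$. The dual transformation $\phi'\to\phi$, given on $N$ by $(\eta_{N^\vee})^\vee$, is then nonzero on $L\cong L^\vee$. Hence it is nonzero on $M$. ∎

### 3.1. Theorem A: if (e) fails, all the conditions fail

For $\lambda_{k+1}\le c<\lambda_k$, let $T_c$ be the translation that replaces the entries $\le c$ by $0$ and the entries $>c$ by $1$. Put
$$\phi_c=\operatorname{pr}\big(\Lambda^{n-c-1}V^*\otimes T_c(-)\big),$$
where $\operatorname{pr}$ projects to the block of $(1,0,\dots,0)$. The only admissible weight in that block is the $k$-th unit vector $\varepsilon_k$. So (F2) and (F1) give $\phi_cM\cong M(\varepsilon_k)$, independently of $c$.

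Suppose (e) fails. Then $c=\lambda_{k+1}$ and $c+1$ are both allowed. Put $\phi=\phi_c$ and $\phi'=\phi_{c+1}$.

If $L(\mu)$ survives both functors, then by (F2) the entries $\ge c+1$ of $\mu$ appear in increasing order, and so do the entries $\le c+1$. This forces $\mu=(1,2,\dots,n)$, which is not admissible. Thus
$$\phi M\cong\phi'M\cong M(\varepsilon_k),\quad\text{but no composition factor of $M$ survives both $\phi$ and $\phi'$.}\tag{$*$}$$

**Condition (a)** fails by $(*)$ and Lemma 1(1).

**Condition (f).** The ideal $\operatorname{Ann}M$ contains a product of annihilators of composition factors. If it is primitive, hence prime, it therefore equals $\operatorname{Ann}L$ for some composition factor $L$.

For any $N$ in our blocks, the ideal $\operatorname{Ann}N$ determines $\operatorname{Ann}(E\otimes N)$, which is the kernel of $U\to\operatorname{End}E\otimes U/\operatorname{Ann}N$. It also determines the annihilators of the block components of $N$, since these are cut out by the centre of $U$. So $L$ and $M$ survive the same tensor functors, contradicting $(*)$.

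**Conditions (b), (c), (d).** Let $T$ be the translation from $\mathcal O_0$ to the block of $\varepsilon_k$, and let $T^*$ be the adjoint translation. By (F2) and the identity $\operatorname{Hom}(T^*N,L)=\operatorname{Hom}(N,TL)$, the functor $T^*$ preserves the property of having simple top.

Since $M(\varepsilon_k)$ is indecomposable, $\phi$ and $\phi'$ have indecomposable summands $\phi_0$ and $\phi'_0$ that send $M$ to $M(\varepsilon_k)$. By (F3), $T^*\phi_0\cong\theta_x$ and $T^*\phi'_0\cong\theta_y$ for some $x,y$. Then
$$\theta_xM\cong T^*M(\varepsilon_k)\cong\theta_yM ,$$
and this module has simple top. A composition factor of $M$ that survives $\theta_x$ is killed by $\theta_y$, by $(*)$. Hence $x\ne y$, and (b) and (d) fail. The module is indecomposable, so its graded lifts agree up to shift, and (c) fails too. ∎

### 3.2. Theorem B: necessity

Name the rows $a$ and $b$ so that $b$ has maximal length and is not consecutive. Encode an admissible weight by marking each integer with $a$, $b$, $\times$ or $\circ$, according as it lies only in row $a$, only in row $b$, in both rows, or in neither.

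Let $u$ be a word in $a,b$ with $j$ fewer letters of each kind than the word of $\lambda$. Write $M[u]$ for the parabolic Verma module whose weight reads $\times^ju$ at $1,\dots,n-j$, and $L[u]$ for its simple top.

**Deleting a pair.** Suppose $u$ has different letters at the integers $i$ and $i+1$, and deleting them gives $u'$. We claim that there is a tensor functor $\delta$, depending only on $i$ and the block, such that
$$\delta M[u]\cong M[u'],\qquad \delta L[u]=0\iff i+1\text{ lies in the first row.}\tag{$**$}$$
Thus $\delta$ kills the top for exactly one of the two orders $ab$, $ba$ of the deleted pair.

To construct $\delta$, first apply the translation that replaces $i+1$ by $i$. By (F2), it turns the pair into $\times\circ$, and it kills $L[u]$ exactly in the stated case.

Next move $\times$ to the left and $\circ$ to the right, by steps $z\times\mapsto\times z$ and $\circ z\mapsto z\circ$ with $z\in\{a,b\}$. By (F1), each step is performed by $V^*\otimes-$ followed by a block projection. This functor sends the parabolic Verma modules of its source block to pairwise distinct parabolic Verma modules. It is therefore injective on the Grothendieck group of that block of $\mathcal O^{\mathfrak p}$, and kills no nonzero module there. This proves $(**)$.

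**Reduction to two words.** In the word of $\lambda$, consider the segment strictly between the first and last $b$. It contains an $a$. As long as it contains a $b$ and at least two $a$'s, delete from it an adjacent pair of different letters.

We obtain a tensor functor $\psi$ with $\psi M\cong M[u]$. If the final segment has exactly one $a$, then $u$ contains $bab$ as consecutive letters. Otherwise it has at least two $a$'s and no $b$. Then $u=baab$, because $u$ has no more $a$'s than $b$'s.

**Case 1: $u$ contains $bab$.** Let $\delta$ and $\delta'$ delete $ba$ and $ab$ from this subword. The resulting words are equal, so $\delta\psi M\cong\delta'\psi M$.

In a composition series of $M$, let $L$ be the topmost factor that survives $\psi$. Then $\psi L$ is a nonzero self-dual quotient of $M[u]$. A self-dual highest weight module is simple, so $\psi L\cong L[u]$. By $(**)$, exactly one of $\delta\psi L$ and $\delta'\psi L$ is zero. By Lemma 1(1), $M$ is not Kostant positive.

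**Case 2: $u=baab$.** Deleting the first or the last pair shows that $M[ab]$ and $M[ba]$ are both images of $M$ under tensor functors. They are the only parabolic Verma modules in their block. Call them $S$ and $N$, where $S$ has the lower highest weight. Then $S$ is simple and $\operatorname{Hom}(N,S)=0$.

Let $\delta$ delete the remaining pair. By $(**)$, we have $\delta S\cong\delta N\ne0$, and $\delta$ kills one of the two simple tops. That top must be the top of $N$. Hence the radical of $N$ is nonzero. All composition factors of the radical are isomorphic to $S$, so there is an embedding $\gamma:S\to N$.

The map $\delta\gamma$ is an injection between modules of the same finite length, hence an isomorphism. By Lemma 1(2), $M$ is not Kostant positive. ∎

## 4. The positive cases

Let $P\subset G$ be the parabolic subgroup with Lie algebra $\mathfrak p$. Let $\mathcal F$ be the vector bundle on $G/P$ whose local sections are the $F^*$-valued functions with $f(gp)=p^{-1}f(g)$. Let $D(\mathcal F)$ be its algebra of global differential operators. The action of $G$ gives a map $U\to D(\mathcal F)$. We recall a standard dictionary.

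**Lemma 2.** *The algebra $\mathcal L(M,M)$ is anti-isomorphic to $D(\mathcal F)$, and $M$ is Kostant positive if and only if $U\to D(\mathcal F)$ is onto.*

*Proof.* By the PBW theorem, $M$ is the space of functionals on germs of sections at the base point that depend on only finitely many derivatives. Here $v\in F$ is the functional $f\mapsto\langle v,f(1)\rangle$, and $(\xi m)(f)=-m(\xi f)$ for $\xi\in\mathfrak g$.

Transposition $Q\mapsto Q^t$ is thus an injective equivariant anti-homomorphism $D(\mathcal F)\to\mathcal L(M,M)$, and it matches the two images of $U$.

To see that it is onto, integrate the adjoint action on $\mathcal L(M,M)$ to $G$. For $A\in\mathcal L(M,M)$, define $Q_A\in D(\mathcal F)$ by
$$\langle v,(Q_Af)(g)\rangle=\big((g^{-1}\cdot A)v\big)(g^{-1}\cdot f).$$
The map $A\mapsto Q_A$ is equivariant, and $Q_A^t=A$ on $F$. The operators $Q_A^t-A$ therefore form an $\operatorname{ad}\mathfrak g$-stable space. Their common kernel is a submodule containing $F$, so it is all of $M$. ∎

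Both positivity results rest on the following count.

**Lemma 3.** *Let $r\ge1$. Define $Z^\circ\subset Z\subset\mathrm{Mat}_{n\times r}\times\mathrm{Mat}_{r\times n}$ in either of two ways.*

- (I) *$n>2r$, $Z=\{YX=0\}$, and $Z^\circ$ is given by $\operatorname{rk}X=r$.*
- (II) *$n=r+2$, $Z=\{YX\text{ nilpotent}\}$, and $Z^\circ$ is given by $\operatorname{rk}X=\operatorname{rk}Y=r$ and $\operatorname{rk}YX=r-1$.*

*Then every regular function on $Z^\circ$ is the restriction of a polynomial in $X,Y$.*

*Proof.* The set $Z$ is defined by $m$ equations. In (I) these are the $m=r^2$ entries of $YX$. In (II) they are the $m=r$ non-leading coefficients of its characteristic polynomial.

Their differentials are independent on $Z^\circ$. Indeed, $Y\mapsto YX$ is onto when $\operatorname{rk}X=r$, and companion matrices show that the characteristic coefficients have independent differentials at a regular nilpotent matrix.

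The matrices $X$ of rank $r-c$ have codimension $c(n-r+c)$. For such an $X$, the linear map $Y\mapsto YX$ is onto the space of matrices that kill $\ker X$. In that space, vanishing has codimension $r(r-c)$. Nilpotency can be tested on $\mathbb C^r/\ker X$, so it has codimension $r-c$. This part of $Z$ therefore has codimension
$$m+c(n-2r+c)\ \text{ in (I)},\qquad m+c(c+1)\ \text{ in (II)}$$
in the space of all pairs. Both numbers are at least $m+2$ when $c\ge1$.

In (II), the same bound holds where $\operatorname{rk}Y<r$, by transposition. It also holds where $\operatorname{rk}X=r$ and $\operatorname{rk}YX<r-1$, because the non-regular nilpotent matrices have codimension at least $r+2$ in $\mathfrak{gl}_r$.

So $Z$ is a complete intersection, $Z^\circ$ is smooth, and $Z\setminus Z^\circ$ has codimension at least two in $Z$. Apply (F6). ∎

### 4.1. Theorem A: (e) implies all the conditions

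Condition (e) says that $\dim F=1$, so $\mathcal F$ is a line bundle.

**Condition (a).** For $n=2$ the module $M$ is one-dimensional, so let $n\ge3$. The variety $T^*(G/P)$ consists of pairs $(V_\bullet,\xi)$, where $(V_i)_{i\ne k}$ is a flag with $\dim V_i=i$ and the matrix $\xi$ maps each member into the preceding one. The entries of $\xi$ are symbols of elements of $\mathfrak g$. By Lemma 2 and induction on the order of an operator, it suffices to show that every regular function on $T^*(G/P)$ is a polynomial in $\xi$.

Let $\mathbb O$ be the nilpotent orbit of Jordan type $(n-1,1)$. For $\xi\in\mathbb O$, put
$$V_i=\operatorname{im}\xi^{\,n-1-i}\quad(i<k),\qquad V_i=\ker\xi^{\,i-1}\quad(i>k).$$
This defines an injective morphism $\mathbb O\to T^*(G/P)$. Its image is dense, since both varieties are irreducible of dimension $n^2-n-2$.

Take $Z^\circ$ as in (II). The map $(X,Y)\mapsto XY$ sends $Z^\circ$ onto $\mathbb O$, because it is $G$-equivariant and $(XY)^j=X(YX)^{j-1}Y$ has rank $n-1-j$ for $1\le j<n$.

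A regular function on $T^*(G/P)$ thus pulls back to a $GL_r$-invariant function on $Z^\circ$. By Lemma 3 and averaging, this is the restriction of an invariant polynomial. By (F5) it is a polynomial in $XY=\xi$. Density finishes the proof.

**Condition (f).** The algebra $D(\mathcal F)$ is a domain, as one sees from symbols. By Lemma 2, $\operatorname{Ann}M$ is prime. As in §3.1, it is then the annihilator of a composition factor, so it is primitive.

**Conditions (b), (c), (d).** It suffices to prove (d). By (e), $s_kw=ws_i$ for $i=w^{-1}(k)$. Put $M_0=\Delta(\rho)/\Delta(s_i\rho)$. Since $[M]=w-s_kw=w(1-s_i)$, fact (F3) gives
$$w^{-1}[\theta_xM]=(1-s_i)[P_x]=[\theta_xM_0].$$
Suppose this class is nonzero. Then $\theta_xM_0$ is a nonzero quotient of $P_x$ lying in the parabolic category for $s_i$. Its top $L(x\rho)$ lies there too, so $s_ix>x$. Hence $s_ix$ is the unique longest element occurring in $(1-s_i)[P_x]$, and $[\theta_xM]$ determines $x$.

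This completes the proof of Theorem A. ∎

### 4.2. Theorem B: sufficiency

**Rows of equal length.** Both rows are consecutive, so there are two weights. For $\lambda=\rho$, the bundle $\mathcal F$ is trivial and (F4) applies.

For the other weight, $F=\Lambda^{\mathrm{top}}(\mathfrak g/\mathfrak p)$, so $\mathcal F$ is the canonical bundle. Taking formal adjoints is an anti-isomorphism between the differential operators on the trivial bundle and those on the canonical bundle. It sends the action of $\xi\in\mathfrak g$ to the action of $-\xi$. By Lemma 2, this case follows from the first.

**Rows of different lengths.** The hypothesis says that the larger factor of the Levi subgroup acts on $F$ by a character. Applying the diagram automorphism and tensoring with a power of $\det$ do not affect positivity. So we may assume that $n>2k$ and that $P$ acts on $F$ through $H=GL_k$.

Now $G/P$ is the quotient by $H$ of the set of $n\times k$ matrices $X$ of rank $k$. Local sections of $\mathcal F$ are $F^*$-valued functions with $f(Xh)=h^{-1}f(X)$. Moreover $T^*(G/P)=Z^\circ/H$, with $Z^\circ$ as in (I) for $r=k$.

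Let $\mathcal D$ be the algebra of polynomial differential operators in $X$, and let $Q\in D(\mathcal F)$. We show in three steps that $Q$ comes from $U$.

*Step 1: $Q$ is induced by an element of $\mathcal D\otimes\operatorname{End}F^*$.* If $Q$ has order $d$, its symbol is an $H$-equivariant map $Z^\circ\to\operatorname{End}F^*$, homogeneous of degree $d$ in $Y$. By Lemma 3 it extends to a polynomial map. By averaging and taking the part of degree $d$, we may keep both properties.

Substitute $\partial/\partial X_{ij}$ for $Y_{ji}$, writing derivatives on the right. The result is an $H$-invariant element of $\mathcal D\otimes\operatorname{End}F^*$. It induces an operator on $\mathcal F$ with the same symbol as $Q$. Subtract it and use induction on $d$.

*Step 2: $Q$ is induced by an element of $\mathcal D$.* Differentiating $f(Xh)=h^{-1}f(X)$ shows that the action of an element of $\mathfrak{gl}_k$ on the values of sections agrees with the action of a linear vector field in $X$. Since $F^*$ is simple, $\mathfrak{gl}_k$ generates the algebra $\operatorname{End}F^*$. Constant matrices commute with $\mathcal D$, so every element of $\operatorname{End}F^*$ acts on sections as some element of $\mathcal D$. Hence there is $Q'\in\mathcal D$ with $Q'f=Qf$ for all local sections $f$.

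*Step 3: $Q$ comes from $U$.* Both $f$ and $Qf$ are equivariant, so every $H$-translate of $Q'$ also induces $Q$. By averaging, we may take $Q'\in\mathcal D^H$. By (F5) and induction on order, $\mathcal D^H$ is generated by the operators $\sum_lX_{il}\,\partial/\partial X_{jl}$. These operators give the action of $\mathfrak g$.

By Lemma 2, $M$ is Kostant positive. This completes the proof of Theorem B. ∎
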